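\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\title{On Quasi-Trigonometric $r$-Matrices and an Elementary Proof of their Classification}
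\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification of quasi-trigonometric solutions of the classical Yang--Baxter equation for a simple complex Lie algebra $\g$. A solution is treated as an operator on $\g[u,u^{-1}]$. It is brought to normal form by using the Fitting decomposition of this operator and diagonalizing a single element of $\g[u]$. The proof covers all vertices of the extended Dynkin diagram at once. It uses neither the theory of maximal orders nor any earlier classification of Manin triples or $r$-matrices.
\end{abstract}

\section{Introduction}

Let $\g$ be a simple complex finite-dimensional Lie algebra with Killing form $K$ and Casimir element $\Omega$. By the classical Yang--Baxter equation (CYBE) we mean the system
\begin{equation}\label{cybe}
[X^{12},X^{13}]+[X^{12},X^{23}]+[X^{13},X^{23}]=0,\qquad X(u,v)=-X^{21}(v,u),
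\end{equation}
where $X$ takes values in $\g\otimes\g$ and, in the first equation, $X^{ij}$ is evaluated at $(u_i,u_j)$. A solution
\begin{equation}\label{qt}
X(u,v)=\frac{v\Omega}{u-v}+p(u,v),\qquad p\in(\g\otimes\g)[u,v],
\end{equation}
is called \emph{quasi-trigonometric}. The group $\Aut(\g[u])$ of $\C[u]$-linear automorphisms acts on these solutions by the \emph{gauge transformations} $\sigma X=(\sigma(u)\otimes\sigma(v))X$.

The main theorem of Khoroshkin, Pop, Samsonov, Stolin and Tolstoy \cite{KPSST} classifies such solutions, and it has two parts. First, every solution belongs, up to gauge, to a vertex of the extended Dynkin diagram. Second, the solutions belonging to a multiplicity free root are listed by data of Belavin--Drinfeld type. These are Theorems 4.1, 4.4 and 4.14 of the arXiv version. The first part is derived there from a theorem of Stolin on maximal orders, and the second from Delorme's classification of Manin triples \cite{Del}. Pop and Stolin \cite{PS} treated the remaining vertices with the same tools. Abedin and Maximov \cite{AM} found another proof, which also gives explicit formulas and decides when two data are equivalent. It rests on the classification of trigonometric solutions \cite{BD1} and on sheaves of Lie algebras over a nodal cubic \cite{AB}.

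Our aim is to prove the classification directly; the statements themselves are due to the authors just named. We use only textbook structure theory of $\g$ and of its loop algebra, and the classical fact that an automorphism of a nonzero semisimple Lie algebra has a nonzero fixed vector. A short proof of that fact is recalled in the Appendix. The quantization results in the second half of \cite{KPSST} are a separate subject and are not discussed.

Several tools come from Belavin and Drinfeld \cite{BD1,BD2}, see also \cite{STS,ES}: the operator form of the CYBE, the Cayley transform, and the use of generalized eigenspaces together with the fixed vector theorem. For finite-dimensional Rota--Baxter operators the same decomposition appears in \cite[Proposition 3.4]{BG}. The simplification comes from two arguments. In Section 3 we find an element of $\g[u]$ with constant regular spectrum in the stable image of the operator, and diagonalize it over $\C[u]$. This replaces the theory of orders. In Section 4 we observe that the Cayley transform preserves the span of the simple root vectors, because its adjoint is also a homomorphism. This replaces Delorme's theorem. The classification is complete with Theorem \ref{main}. Section 5 translates it into the language of Lagrangian subalgebras used in \cite{KPSST}.

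\section{Solutions of the CYBE and operators on the loop algebra}

Fix a triangular decomposition $\g=\n_-\oplus\h\oplus\n_+$ with simple roots $\Gamma$ and maximal root $\alpha_{\max}$. Put $\fb_\pm=\h\oplus\n_\pm$, $\alpha_0=-\alpha_{\max}$ and $\Gh=\Gamma\cup\{\alpha_0\}$. Let $h_\lambda\in\h$ be $K$-dual to $\lambda\in\h^*$, and choose root vectors with $[e_\beta,e_{-\beta}]=h_\beta$. Let $T=\exp(\ad\h)$, and let $\Omega_0$ be the Cartan part of $\Omega$. We call $x_0\in\h$ \emph{generic} if $\lambda(x_0)\ne0$ for all $\lambda\neq0$ in the root lattice.

On $L=\g[u,u^{-1}]$ let $(f,g)$ be the constant term of $K(f(u),g(u))$. Set
\[
N_\pm=\n_\pm\oplus u^{\pm1}\g[u^{\pm1}],\qquad B_\pm=\h\oplus N_\pm,
\]
so that $B_\pm^\perp=N_\pm$. Put $E_\gamma=e_\gamma$, $F_\gamma=e_{-\gamma}$ for $\gamma\in\Gamma$, and $E_{\alpha_0}=ue_{\alpha_0}$, $F_{\alpha_0}=u^{-1}e_{-\alpha_0}$. We recall the following standard facts \cite{Kac}.

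The $E_\gamma$ generate $N_+$, the $F_\gamma$ generate $N_-$, and $L$ is graded by height, with $E_\gamma$ of height $1$ and $F_\gamma$ of height $-1$. For $J\subsetneq\Gh$, the $E_\gamma,F_\gamma$ with $\gamma\in J$ generate a finite-dimensional semisimple algebra $\s_J$ with simple roots $J$. The affine root spaces of $N_\pm$ outside $\s_J$ span a subalgebra $U_J^\pm$, which is orthogonal to $\s_J$ and normalized by $\s_J+\h$.

Expand a function (\ref{qt}) for $|u|>|v|$:
\[
X=\sum_{j\ge1}(v/u)^j\,\Omega+p(u,v)=\sum_i a_i(u)\otimes b_i(v).
\]
Define operators on $L$ by $Rf=\sum_i(b_i,f)\,a_i$ and $S=1-R$. The sum is finite, and $R$ determines $X$. The operator $R$ is the projection onto $u^{-1}\g[u^{-1}]$ plus the finite rank operator given by $p$. In particular
\begin{equation}\label{basic}
R(u\g[u])=0,\qquad SL\subseteq\g[u].
\end{equation}
A gauge transformation $\sigma$ extends to an isometric automorphism of $L$, and it replaces $R$ by $\sigma R\sigma^{-1}$. We write $R^*$ for the adjoint of $R$ and put
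\[
f*g=[Rf,Rg]-[Sf,Sg]=[f,Rg]-[Sf,g].
\]

\begin{lemma}\label{op}
A function (\ref{qt}) satisfies the CYBE if and only if $R^*=S$ and
\begin{equation}\label{rb}
[Rf,Rg]=R(f*g),\quad\text{or equivalently}\quad[Sf,Sg]=-S(f*g),
\end{equation}
for all $f,g\in L$.
\end{lemma}

\begin{proof}
The second equation of (\ref{cybe}) reads $p(u,v)+p^{21}(v,u)=\Omega$, which means $R+R^*=1$. Expand the left side of the first equation for $|u_1|>|u_2|>|u_3|$ and pair it with $y\otimes f\otimes g\in L^{\otimes3}$. The result is
\[
(y,[Rf,Rg])+(f,[R^*y,Rg])+(g,[R^*y,R^*f]).
\]
When $R^*=S$, invariance of the form turns this into $(y,[Rf,Rg]-R(f*g))$.
\end{proof}

The condition $R^*=S$ is equivalent to
\begin{equation}\label{iso}
(Rf,Rg)=(Sf,Sg)\qquad\text{for all }f,g\in L.
\end{equation}
Condition (\ref{rb}) says that $\fG=\{(Rf,-Sf):f\in L\}$ is a subalgebra of $L\times L$.

\section{Reduction to standard position}

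Let $X$ be a quasi-trigonometric solution, with $p$ of degree at most $d$ in each variable. Put $M=\bigoplus_{|j|\le d}u^j\g$. The operator $R$ preserves each summand of
\[
L=u^{-d-1}\g[u^{-1}]\oplus M\oplus u^{d+1}\g[u].
\]
It is $1$ on the first summand and $0$ on the last. So the kernels and images of $R^k$ and $S^k$ do not depend on $k\geq\dim M$. For such $k$ set
\[
P_+=S^kL,\qquad P_-=R^kL.
\]
These are subalgebras: by (\ref{rb}), $R$ and $S$ send $R$-stable subalgebras to $R$-stable subalgebras. Since $R^*=S=1-R$, we have
\begin{equation}\label{perp}
P_+^\perp=\ker R^k\subseteq P_+,\qquad P_-^\perp=\ker S^k\subseteq P_- .
\end{equation}
Thus $P_\pm^\perp$ is an isotropic ideal of $P_\pm$.

By Fitting's lemma, $S$ is invertible on $P_+$ and $R$ is invertible on $P_-$. Define the \emph{Cayley transforms} $\theta_+=1-S^{-1}$ on $P_+$ and $\theta_-=1-R^{-1}$ on $P_-$. Then
\[
\theta_+(-Sf)=Rf\quad(f\in P_+),\qquad\theta_-(Rf)=-Sf\quad(f\in P_-),
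\]
so both are Lie algebra endomorphisms by (\ref{rb}). Since $R$ satisfies a polynomial equation, each of $\theta_\pm$ and $R|_{P_\pm}$ is a polynomial in the other.

Finally, $u^{-d-1}\g[u^{-1}]\subseteq P_-\subseteq u^d\g[u^{-1}]$. Applying $(\ad y)^j$ to $u^{-d-1}a$, we find
\begin{equation}\label{bound}
\deg_u\,(\ad y)^ja\le 2d+1\qquad\text{for all }y\in P_-,\ a\in\g,\ j\ge0.
\end{equation}

\begin{definition}
A solution is in \emph{standard position} if $N_\pm\subseteq P_\pm\subseteq B_\pm$.
\end{definition}

\begin{lemma}\label{diag}
Let $x_0\in\h$ be generic.

1) Suppose that $x\in\g[u]$, that $x(0)=x_0$, and that $\ad x$ is annihilated by a nonzero polynomial with complex coefficients. Then $x=\sigma(x_0)$ for some $\sigma\in\Aut(\g[u])$ which is the identity at $u=0$.

2) If $\sigma\in\Aut(\g[u])$ and $\sigma(x_0)\in\h$, then $\sigma$ is constant and preserves $\h$.
\end{lemma}

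\begin{proof}
1) The module $\g[u]$ is the direct sum of the generalized eigenspaces of $\ad x$. They are free over $\C[u]$, and at each $z\in\C$ they specialize to the generalized eigenspaces of $\ad x(z)$. Their ranks can be read at $z=0$. For the eigenvalue $0$ the rank is $\dim\h$, so $x(z)$ is regular semisimple. For the eigenvalue $\beta(x_0)$, where $\beta$ is a root, the rank is $1$. Let $\tilde e_\beta$ be the generator with $\tilde e_\beta(0)=e_\beta$.

For each $z$, the $\tilde e_\beta(z)$ are root vectors for the Cartan subalgebra containing $x(z)$, and $\tilde e_{\pm\beta}(z)$ belong to opposite roots. Hence the polynomial $K(\tilde e_\beta,\tilde e_{-\beta})$ has no zeros, and so equals $1$. The elements $\tilde h_\beta=[\tilde e_\beta,\tilde e_{-\beta}]$ commute, and $[\tilde h_\beta,\tilde e_\gamma]=c(u)\tilde e_\gamma$ for a polynomial $c$. Every value of $c$ is a scalar product of two roots. There are finitely many such products, so $c=c(0)=(\beta,\gamma)$.

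The remaining Serre relations for $\tilde e_{\pm\gamma}$, $\gamma\in\Gamma$, require certain brackets to vanish. Such a bracket lies in the eigenspace of $\ad x$ for $\lambda(x_0)$, where $\lambda$ is in the root lattice and is neither a root nor zero. This eigenspace is zero because $x_0$ is generic. Therefore $e_{\pm\gamma}\mapsto\tilde e_{\pm\gamma}$ defines a $\C[u]$-linear endomorphism $\sigma$ of $\g[u]$, equal to the identity at $u=0$. As $\g$ is simple, $\sigma$ is invertible at every $z$. So $\det\sigma$ is constant and $\sigma\in\Aut(\g[u])$. The element $\sigma(x_0)-x$ commutes with all the $\tilde e_{\pm\gamma}$, hence is zero.

2) The map $\sigma$ sends the eigenspace $\C[u]e_\beta$ of $\ad x_0$ onto an eigenspace of $\ad\sigma(x_0)$ of rank one with nonzero eigenvalue, that is, onto some $\C[u]e_{\beta'}$. So $\sigma(e_\beta)\in\C^*e_{\beta'}$. The $e_\beta$ generate $\g$, so $\sigma$ is constant. It maps $\h$ onto the centralizer of $\sigma(x_0)$, which contains $\h$.
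\end{proof}

\begin{theorem}\label{position}
Every quasi-trigonometric solution is gauge equivalent to one in standard position.
\end{theorem}

\begin{proof}
\emph{Step 1: the algebra $P_+$.} By (\ref{basic}), $u\g[u]\subseteq P_+^\perp\subseteq P_+\subseteq\g[u]$. Both $R$ and $S$ are invertible on the finite-dimensional algebra $P_+/P_+^\perp=P_+/\ker R^k$. So $\theta_+=-RS^{-1}$ induces an automorphism of it. This automorphism has no nonzero fixed vector, since $1-\theta_+=S^{-1}$. By Lemma \ref{fixed}, $P_+/P_+^\perp$ is solvable.

Now evaluate at $u=0$. The image of the ideal $P_+^\perp$ is $K$-isotropic, hence solvable by Cartan's criterion. So the image of $P_+$ is solvable and lies in a Borel subalgebra. After a constant gauge transformation, $P_+\subseteq B_+$. Then $N_+\subseteq P_+^\perp=\ker R^k$, whence
\begin{equation}\label{step1}
N_+\subseteq P_+\subseteq B_+,\qquad P_-\cap N_+=0.
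\end{equation}

\emph{Step 2: a generic element of $P_-$.} Let $Y=P_-\cap B_+=R^kM\cap B_+$. The orthogonal complement of $Y$ in the finite-dimensional space $M$ is $(P_-^\perp\cap M)+(N_+\cap M)$. Let $\lambda\neq0$ be in the root lattice. If $h_\lambda$ were orthogonal to $Y$, the isotropic space $P_-^\perp$ would contain $h_\lambda+n$ for some $n\in N_+$. This is impossible, since $(h_\lambda+n,h_\lambda+n)=(\lambda,\lambda)>0$.

The space $Y$ is not a countable union of hyperplanes. So some $x\in Y$ has a generic $\h$-component $x_0$. Since $x_0+\n_+=\exp(\ad\n_+)x_0$, a constant gauge transformation preserving $B_+$ makes $x(0)=x_0$. By (\ref{bound}), the powers of $\ad x$ are polynomial matrices of bounded degree, so they are linearly dependent over $\C$. Take $\sigma$ from part 1) of Lemma \ref{diag} and replace $X$ by $\sigma^{-1}X$, increasing $d$ if necessary. Then (\ref{step1}) still holds, and $x_0\in P_-$.

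\emph{Step 3: the algebra $P_-$.} Being stable under $\ad x_0$, the space $P_-$ is the sum of its intersections with $\h[u,u^{-1}]$ and with the spaces $\C[u,u^{-1}]e_\beta$. Let $y$ lie in the first intersection. By (\ref{bound}), the powers of $\beta(y)$ have degree bounded above for each root $\beta$, so $y\in\h[u^{-1}]$. Hence $u^{-1}\h\subseteq P_-^\perp\subseteq P_-$.

It follows that $\{c\in\C[u,u^{-1}]:ce_\beta\in P_-\}$ is a $\C[u^{-1}]$-module. This module contains $u^{-d-1}\C[u^{-1}]$. If it contains an element $c$ of degree $m$, then it contains $u^m$: multiply $c$ by a long enough truncation of $u^m/c\in\C[[u^{-1}]]$. By (\ref{step1}), $u^me_\beta\notin N_+$, and therefore $ce_\beta\in N_-$. Thus $P_-\subseteq B_-$, and $N_-\subseteq P_-^\perp\subseteq P_-$.
\end{proof}

\section{Belavin--Drinfeld data and the list of solutions}

\begin{definition}
A quadruple $D=(\Gamma_1,\Gamma_2,\tau,r)$ is \emph{admissible} if:

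1) $\Gamma_1\subseteq\Gamma$, $\Gamma_2\subseteq\Gh$, and $\tau:\Gamma_1\to\Gamma_2$ is a bijection preserving scalar products;

2) $\tau$ has no cycles, i.e.\ each $\gamma\in\Gamma_1$ leaves $\Gamma_1$ under some power of $\tau$;

3) $r\in\h\otimes\h$ satisfies
\begin{equation}\label{cartan}
r+r^{21}=\Omega_0,\qquad(\tau\gamma\otimes\id+\id\otimes\gamma)(r)=0\quad(\gamma\in\Gamma_1).
\end{equation}
\end{definition}

Both $\Gamma_i$ are proper subsets of $\Gh$. We write $\s_i$, $U_i^\pm$ for $\s_{\Gamma_i}$, $U_{\Gamma_i}^\pm$. Let $\varphi:\s_1\to\s_2$ be the isometric isomorphism with $E_\gamma\mapsto E_{\tau\gamma}$ and $F_\gamma\mapsto F_{\tau\gamma}$. Let $\theta$ be the Lie endomorphism of $N_+$ equal to $\varphi$ on $N_+\cap\s_1$ and to $0$ on $U_1^+$. It is nilpotent by 2), and it kills $u\g[u]$. Put
\begin{equation}\label{XD}
\begin{split}
X_D(u,v)={}&\frac{v\Omega}{u-v}+r+\sum_{\beta>0}e_{-\beta}\otimes e_\beta\\
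&+\sum_{\beta>0}\sum_{j\ge1}\Bigl(e_{-\beta}\otimes(\theta^je_\beta)(v)-(\theta^je_\beta)(u)\otimes e_{-\beta}\Bigr).
\end{split}
\end{equation}

We shall need two other forms of (\ref{cartan}). Suppose $r+r^{21}=\Omega_0$ and $Rh_\lambda=(\id\otimes\lambda)(r)$ for all $\lambda\in\h^*$. For $\beta,\gamma\in\h^*$ we have $(\beta\otimes\id+\id\otimes\gamma)(r)=Sh_\beta+Rh_\gamma$, and
\begin{equation}\label{forms}
\begin{split}
Sh_\beta+Rh_\gamma=0&\iff\beta(Rh)=\gamma(-Sh)\ \text{ for all }h\in\h\\
&\iff h_\beta=Rh,\ h_\gamma=-Sh\ \text{ for }h=h_\beta-h_\gamma .
\end{split}
\end{equation}

\begin{proposition}\label{exist}
If $D$ is admissible, then $X_D$ is a quasi-trigonometric solution in standard position, and
\begin{equation}\label{GD}
\fG=\{(\varphi y,y):y\in\s_1\}+\{(Rh,-Sh):h\in\h\}+U_2^-\times U_1^+ .
\end{equation}
\end{proposition}

\begin{proof}
Formula (\ref{XD}) shows that $R^*=S$, that $R$ preserves $N_\pm$ and $\h$, and that $R|_\h$ is given by $r$. It also gives $S=(1-\theta)^{-1}$ on $N_+$ and $R=(1-\theta^*)^{-1}$ on $N_-$. Here the adjoint $\theta^*$ equals $\varphi^{-1}$ on $N_-\cap\s_2$ and $0$ on $U_2^-$. So $\fG$ is spanned by the pairs $(\theta y,y)$ for $y\in N_+$, $(y,\theta^*y)$ for $y\in N_-$, and $(Rh,-Sh)$ for $h\in\h$. By (\ref{forms}), the last family contains the pairs $(h_{\tau\gamma},h_\gamma)$. This proves (\ref{GD}).

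Each summand of (\ref{GD}) is a subalgebra, and the first two normalize the third. The second normalizes the first, because by (\ref{forms}) the generators $(E_{\tau\gamma},E_\gamma)$ and $(F_{\tau\gamma},F_\gamma)$ are eigenvectors for it. So $\fG$ is a subalgebra, and $X_D$ is a solution by Lemma \ref{op}. It is in standard position because $R$ is nilpotent on $N_+$ and $S$ is nilpotent on $N_-$.
\end{proof}

\begin{lemma}\label{torus}
If $\tau$ satisfies 1) and 2), then the characters $\tau\gamma-\gamma$, $\gamma\in\Gamma_1$, take any prescribed nonzero values at some $t\in T$.
\end{lemma}

\begin{proof}
It suffices to show that they are linearly independent. An equation $\sum c_\gamma(\tau\gamma-\gamma)=0$ is a linear relation on $\Gh$ whose coefficients add up to zero. Every relation on $\Gh$ is a multiple of one with positive coefficients, so all these coefficients vanish. Following each chain $\gamma,\tau\gamma,\dots$ from its first element, we get $c_\gamma=0$ for all $\gamma$.
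\end{proof}

\begin{proposition}\label{read}
Let $X$ be in standard position. Then $P_\pm\cap\h$ contains generic elements, and $[P_\pm,P_\pm]=N_\pm$. Moreover $X=tX_D$ for some $t\in T$ and a unique admissible $D$.
\end{proposition}

\begin{proof}
If $\lambda\neq0$ in the root lattice vanished on $P_\pm\cap\h$, then $h_\lambda$ would lie in the isotropic space $P_\pm^\perp$. So $P_\pm\cap\h$ contains generic elements. Hence $[P_\pm,P_\pm]$ contains the generators of $N_\pm$, and so equals $N_\pm$. Therefore $N_\pm$ is stable under $\theta_\pm$, and thus under $R$ and $S=R^*$. The same then holds for $\h=(N_++N_-)^\perp$. Define $r\in\h\otimes\h$ by $Rh_\lambda=(\id\otimes\lambda)(r)$. Then $r+r^{21}=\Omega_0$.

As $R^*=S$, the maps $\theta_+|_{N_+}$ and $\theta_-|_{N_-}$ are adjoint. The homomorphism $\theta_-$ preserves $[N_-,N_-]$, which is the part of $L$ of height at most $-2$. So $\theta_+$ preserves its orthogonal complement in $N_+$, which is the span of the $E_\gamma$. Write
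\[
\theta_+E_\gamma=\sum_{\beta\in\Gh}c_{\beta\gamma}E_\beta .
\]
We have $\fG\cap(N_+\times N_+)=\{(\theta_+y,y):y\in N_+\}$. Taking the bracket with $(Rh,-Sh)\in\fG$ gives
\[
[Rh,\theta_+y]=\theta_+[-Sh,y]\qquad(h\in\h,\ y\in N_+).
\]
Hence $c_{\beta\gamma}\ne0$ implies the equivalent conditions (\ref{forms}). If also $c_{\beta'\gamma'}\ne0$, the last of these conditions and (\ref{iso}) give $(\beta,\beta')=(\gamma,\gamma')$. It follows that $|\beta-\beta'|=|\gamma-\gamma'|$, so $\beta=\beta'$ if and only if $\gamma=\gamma'$.

Thus the pairs with $c_{\beta\gamma}\ne0$ form the graph $\beta=\tau\gamma$ of an isometric bijection $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\Gh$, and (\ref{cartan}) holds. The map $\theta_+=-S^{-1}R$ kills $E_{\alpha_0}$ by (\ref{basic}), so $\Gamma_1\subseteq\Gamma$. It is nilpotent on $N_+\subseteq P_+^\perp=\ker R^k$, so $\tau$ has no cycles. We have obtained an admissible $D$.

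By Lemma \ref{torus}, a gauge transformation from $T$ makes all $c_{\tau\gamma,\gamma}$ equal to $1$, and it does not change $D$. Then $\theta_+=\theta$ on the generators of $N_+$, hence on $N_+$. So $R$ agrees with the operator of $X_D$ on $N_+$ and on $\h$, and by adjointness on $N_-$. Finally, $D$ is unique because the above construction, applied to any $tX_{D'}$, returns $D'$.
\end{proof}

An automorphism of the Dynkin diagram of $\g$ acts on $\h$ and on $\Gh$, fixing $\alpha_0$. So it acts on admissible quadruples.

\begin{theorem}\label{main}
Up to gauge equivalence, the quasi-trigonometric solutions of the CYBE are exactly the functions $X_D$ with $D$ admissible. The solutions $X_D$ and $X_{D'}$ are gauge equivalent if and only if $D'=\nu D$ for an automorphism $\nu$ of the Dynkin diagram of $\g$.
\end{theorem}

\begin{proof}
The first statement combines Theorem \ref{position} with Propositions \ref{exist} and \ref{read}.

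An automorphism of $\g$ preserving $\h$ and $\n_\pm$ induces a diagram automorphism $\nu$, and every $\nu$ arises in this way. It sends $X_D$ to a solution in standard position with quadruple $\nu D$, which is equivalent to $X_{\nu D}$. Conversely, let $\sigma X_D=X_{D'}$. Then $\sigma$ preserves $N_\pm=[P_\pm,P_\pm]$, and hence $\h=(N_++N_-)^\perp$. By part 2) of Lemma \ref{diag} it is constant, so it is an automorphism of the kind just considered.
\end{proof}

\begin{example}
For $\mathfrak{sl}(2)$ we have $\Gamma=\{\alpha\}$ and $r=\Omega_0/2$. Either $\Gamma_1=\emptyset$, or $\tau\alpha=\alpha_0$ and $\theta e_\alpha=ue_{-\alpha}$. So there are exactly two classes. Their representatives (\ref{XD}) differ by $(v-u)\,e_{-\alpha}\otimes e_{-\alpha}$.
\end{example}

\section{Lagrangian subalgebras and multiplicity free roots}

We now deduce the results of \cite{KPSST} in their original form. Give $L\times\g$ the form $Q((f,a),(g,b))=(f,g)-K(a,b)$, and let $V=\{(f,f(0)):f\in\g[u]\}$. By a \emph{complement} we mean a Lagrangian subalgebra $W$ such that $W\oplus V=L\times\g$ and $W\supseteq u^{-N}\g[u^{-1}]\times0$ for some $N$. In \cite{KPSST}, $L$ is completed to $\g((u^{-1}))$. Because of the last condition, taking closures identifies the two settings.

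\begin{proposition}[{\cite[Theorem 3.8]{KPSST}}]\label{corr}
The rule
\[
W_X=\{w_f:f\in L\},\qquad w_f=(Rf,-(Sf)(0)),
\]
is a bijection from quasi-trigonometric solutions to complements. It commutes with gauge transformations.
\end{proposition}

\begin{proof}
For any function (\ref{qt}) we have $w_f\equiv(f,0)$ modulo $V$, and $w_f=0$ for $f\in u\g[u]$. So $W_X\oplus V=L\times\g$. Also $W_X\supseteq u^{-d-1}\g[u^{-1}]\times0$.

Conversely, let $W$ be a subspace with $W\oplus V=L\times\g$ and $W\supseteq u^{-N}\g[u^{-1}]\times0$. Projecting $(f,0)$ to $V\cong\g[u]$ along $W$ defines $S:L\to\g[u]$, with $S=1$ on $u\g[u]$ and $S=0$ on $u^{-N}\g[u^{-1}]$. Such an $S$ comes from a unique function (\ref{qt}), and $W=W_X$.

Now $Q(w_f,w_g)=(Rf,Rg)-(Sf,Sg)$. So $W_X$ is isotropic if and only if (\ref{iso}) holds. It is then Lagrangian, because $V$ is isotropic. Next, $[w_f,w_g]\equiv(f*g,0)$ modulo $V$. So this bracket lies in $W_X$ if and only if it equals $w_{f*g}$, which is (\ref{rb}). Lemma \ref{op} gives the bijection. The last claim holds because $\sigma X$ has operator $\sigma R\sigma^{-1}$.
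\end{proof}

For $\alpha\in\Gh$, grade $L$ by giving $E_\alpha$ degree $1$, $F_\alpha$ degree $-1$, and the other generators degree $0$. Let $\OO_\alpha$ be the part of degree at most $0$. Its closure is the order attached to the vertex $\alpha$ in \cite{KPSST}.

\begin{theorem}[{\cite[Theorem 4.1]{KPSST}}]\label{vertex}
Every complement is gauge equivalent to one contained in $\OO_\alpha\times\g$ for some $\alpha\in\Gh$. More precisely, $W_{X_D}\subseteq\OO_\alpha\times\g$ if and only if $\alpha\notin\Gamma_2$.
\end{theorem}

\begin{proof}
By (\ref{GD}), the first projection of $W_{X_D}$ is $\s_2+R\h+U_2^-$. It lies in $\OO_\alpha$ exactly when $\alpha\notin\Gamma_2$. Since $\Gamma_2\ne\Gh$, Theorem \ref{main} completes the proof.
\end{proof}

Now let $\alpha\in\Gamma$ be \emph{multiplicity free}, i.e.\ of coefficient $1$ in $\alpha_{\max}$. The coefficient of $\alpha$ defines a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$. Give $\g\times\g$ the form $K\oplus(-K)$ and put
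\[
\fl_\alpha=\{(m+y,m+y'):m\in\g_0,\ y,y'\in\g_1\}.
\]
Let $w$ be the longest element of the Weyl group of $\g_0$, and let $\dot w$ be an inner automorphism of $\g$ representing it. Then $-w$ permutes $\Gamma\setminus\{\alpha\}$. Also $w\alpha=\alpha_{\max}$, because these two roots are the lowest and highest weights of the irreducible $\g_0$-module $\g_1$. Thus $-w$ maps $\Gamma$ isometrically onto $\Gh\setminus\{\alpha\}$.

Consequently, admissible quadruples with $\alpha\notin\Gamma_2$ are the same as pairs $(A,r)$, where $A:\Gamma_1\to\Gamma_1'$ is an isometry between subsets of $\Gamma$, the map $\tau=-wA$ has no cycles, and $r$ satisfies (\ref{cartan}). For such a pair let $\mathfrak{i}'(A,r)\subseteq\g\times\g$ be the sum of:

a) the subalgebra generated by $(e_\gamma,e_{-A\gamma})$ and $(e_{-\gamma},e_{A\gamma})$, $\gamma\in\Gamma_1$;

b) the space $\{(Sh,-wRh):h\in\h\}$, where $Rh_\lambda=(\id\otimes\lambda)(r)$ and $S=1-R$;

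c) the span of the $(e_{-\beta},0)$ with $\beta>0$ outside the span of $\Gamma_1$, and of the $(0,e_{-\beta})$ with $\beta>0$ outside the span of $\Gamma_1'$.

\begin{theorem}[{\cite[Theorems 4.4 and 4.14]{KPSST}}]\label{free}
Let $\alpha$ be multiplicity free. The complements contained in $\OO_\alpha\times\g$ correspond bijectively to the Lagrangian subalgebras $\fl$ with $\fl\oplus\fl_\alpha=\g\times\g$. Up to inner automorphisms of $\g\times\g$ preserving $\fl_\alpha$, these $\fl$ are exactly the subalgebras $(\id\times\dot w)\,\mathfrak{i}'(A,r)$ with $(A,r)$ as above.
\end{theorem}

\begin{proof}
\emph{The bijection.} The degree zero part of $L$ is $u^{-1}\g_1\oplus\g_0\oplus u\g_{-1}$. Setting $u=1$ identifies it isometrically with $\g$. Let $f_0$ be the degree zero component of $f$, and let $\omega$ be a Chevalley involution of $\g$, equal to $-1$ on $\h$. Define
\[
\kappa:\OO_\alpha\times\g\to\g\times\g,\qquad\kappa(f,a)=\bigl(\omega(a),\,\omega(f_0(1))\bigr).
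\]
This is a surjective homomorphism which changes the sign of the form. Its kernel is $(\OO_\alpha\times\g)^\perp$, which contains $u^{-2}\g[u^{-1}]\times0$ and lies in every Lagrangian $W\subseteq\OO_\alpha\times\g$. We have
\[
\OO_\alpha\cap\g[u]=\g_0\oplus\mathfrak a,\qquad\mathfrak a=\g_{-1}\oplus u\g_{-1}.
\]
So $\kappa$ maps $V\cap(\OO_\alpha\times\g)$ bijectively onto $\fl_\alpha$. Since also $V+(\OO_\alpha\times\g)=L\times\g$, the map $W\mapsto\kappa(W)$ is the required bijection.

\emph{The normal form.} Let $G_\alpha\subseteq\Aut(\g[u])$ be generated by $\exp(\ad\g_0)$ and $\exp(\ad\mathfrak a)$. It preserves $\OO_\alpha$. Through $\kappa$ it acts on $\g\times\g$ by inner automorphisms preserving $\fl_\alpha$. Let $W_X\subseteq\OO_\alpha\times\g$. We show that $G_\alpha$ suffices to bring $X$ to the form (\ref{XD}).

By Theorem \ref{position}, $X=\sigma X'$ with $X'$ in standard position. Let $P_-$ refer to $X'$. Then $\sigma(P_-)$ lies in the first projection of $W_X$, hence in $\OO_\alpha$. Take a generic $x_0\in P_-\cap\h$ and write $\sigma(x_0)=m+a$ with $m\in\g_0$, $a\in\mathfrak a$. The operators $\ad m$, $\ad(m+a(0))$ and $\ad x_0$ have the same characteristic polynomial, so $m$ is regular semisimple.

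We may multiply $\sigma$ on the left by elements of $G_\alpha$. In this way we first move $m$ into $\h$. We then remove $a$, which is possible because $\mathfrak a$ is abelian and $\ad m$ is invertible on it. By part 2) of Lemma \ref{diag}, $\sigma$ is now constant and preserves $\h$. The Borel subalgebra $\sigma(\fb_-)$ contains $\h$ and lies in $\OO_\alpha\cap\g=\g_0\oplus\g_{-1}$. So an element of the Weyl group of $\g_0$ moves it to $\fb_-$, and then $X$ is in standard position. As $T\subseteq G_\alpha$, Proposition \ref{read} lets us assume $X=X_D$. By Theorem \ref{vertex}, the quadruples which occur are exactly those with $\alpha\notin\Gamma_2$.

\emph{The image under $\kappa$.} By (\ref{GD}), $\kappa(W_{X_D})$ is the sum of three pieces. The first is the graph of an isomorphism sending $e_{\pm\gamma}$ to nonzero multiples of $e_{\pm\tau\gamma}$, $\gamma\in\Gamma_1$. The second is $\{(Sh,-Rh):h\in\h\}$. The third is spanned by the $(e_{-\beta},0)$ with $\beta>0$ outside the span of $\Gamma_1$, and by the $(0,e_\beta)$ with $\beta$ positive for the base $-w\Gamma$ and outside the span of $\Gamma_2$. These are the images of a), b) and c) under $\id\times\dot w$, except possibly for the multiples in the first piece. By Lemma \ref{torus}, the multiples are matched by an automorphism $t\times t$ with $t\in T$. It preserves $\fl_\alpha$ and the other two pieces.
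\end{proof}

\begin{remark}
In the notation of \cite{KPSST}, our $A$, $\Gamma_1'$, $r$ and $\dot w$ are $\tilde A'$, $\Gamma_2$, $\tilde r$ and $\mathrm{Ad}_{g_0}$. Moreover $w=\pi_2-\psi_\alpha\pi_1$, and $-w$ acts on $\Gamma\setminus\{\alpha\}$ as $\theta_\alpha$. Their types I and II are the condition that $\tau$ has no cycles, in the cases $\alpha_0\notin\tau(\Gamma_1)$ and $\alpha_0\in\tau(\Gamma_1)$ respectively. Conditions (2)--(4) of their Theorem 4.14 are (\ref{cartan}). The two endomorphisms in their Lemma 4.11 are $S(\psi_\alpha\pi_1+\pi_2)$ and $-wR(\psi_\alpha\pi_1+\pi_2)$, so b) is their space $\mathfrak f'\oplus\mathfrak i_{\mathfrak a'}$. By Lemma \ref{torus}, the normalization of the root vectors in a) does not matter.
\end{remark}

\section{Appendix}

The following fact goes back to Gantmacher; see \cite{J}. For completeness we recall the standard density argument.

\begin{lemma}\label{fixed}
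A finite-dimensional complex Lie algebra which has an automorphism $\eta$ without eigenvalue $1$ is solvable.
\end{lemma}

\begin{proof}
Otherwise, dividing by the radical, we may assume that the algebra $\s$ is semisimple and nonzero. Let $G$ be its adjoint group. The coset $G\eta$ contains an automorphism $\nu$ preserving a Cartan subalgebra $\mathfrak t$ and a system of simple roots. Then $\nu$ fixes the element $\rho\in\mathfrak t$ on which all simple roots equal $1$. Consider the morphisms
\[
G\to G\eta,\quad g\mapsto g\eta g^{-1};\qquad\quad G\times\exp(\ad\mathfrak t)\to G\eta,\quad(g,t)\mapsto g\,t\nu\,g^{-1}.
\]
The first has differential $1-\eta$ at the identity, so it is dominant. The differential of the second at $(1,t)$ has image $(1-t\nu)\s+\mathfrak t$. For $t=\exp(c\ad\rho)$, the map $t\nu$ acts as $e^{cj}\nu$ in height $j$. So this image is $\s$ for a suitable $c$, and the second morphism is dominant too. The two images therefore meet. Hence $\eta$ is conjugate to some $t\nu$, which fixes $\rho\ne0$. This is a contradiction.
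\end{proof}

\end{document}
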